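# Exact Online Likelihood Ratio Changepoint Detection under Short or Long Memory, in Any Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

The generalised likelihood-ratio (GLR) statistic is a standard tool for detecting a change in mean online, but evaluating it directly costs order $n$ at the $n$th observation. Fast exact algorithms are known for univariate AR($p$) noise, and for independent $k$-variate noise, where the cost grows like $\log^k n$. We remove the restriction to finite autoregressions and make the dependence on dimension polynomial. Our setting is $k$-variate stationary Gaussian noise under a spectral condition that covers vector ARMA models, fractionally integrated models with a different memory parameter in each coordinate, and fractional Gaussian noise. We give a deterministic online algorithm that returns the exact GLR statistic at every time, on every data sequence. For thresholds of the usual size, its expected amortised cost per observation is $\mathcal O(k^5(k+\log n)\log^3 n)$ until the alarm, uniformly over the time and size of the change. The pre-change mean may be known or unknown. We also show that, outside the ARMA class, exact computation requires storage that grows linearly with $n$.

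## 1 Introduction

Online changepoint detection asks whether a data stream has changed, and asks again after every observation. When the time and size of a change in mean are unknown, the classical answer is the generalised likelihood-ratio (GLR) test (Siegmund and Venkatraman, 1995). It maximises over every earlier time as a candidate changepoint, so a direct implementation has quadratic total cost.

Monitored streams are rarely independent or one-dimensional. Network traffic and river flows are standard examples of long-range dependence (Leland et al., 1994; Beran, 1994), which no finite autoregression can reproduce. Even an AR(1) signal observed with measurement error is not a finite autoregression. The usual way to control the cost in such models is to restrict the changepoint to a recent window (Willsky and Jones, 1976; Liang et al., 2021). For multivariate data, one can also use a grid of change sizes or locations (Chen et al., 2022; Moen et al., 2026). These methods replace the GLR by a different statistic.

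Exact computation became practical with the `focus` algorithm of Romano et al. (2023), whose expected cost is $\mathcal O(\log n)$ per observation for univariate independent and identically distributed (IID) noise. It has two extensions that are relevant here. Pishchagina et al. (2025) treat $k$-variate IID noise. Their `md-focus` stores asymptotically $(2/k!)\log^k n$ candidates on average, and they find it impractical beyond $k=5$. Fan et al. (2026) treat univariate AR($p$) noise and support a logarithmic average cost by simulation. They leave multivariate dependent data and longer-range dependence as open directions. Romano et al. (2026) review these algorithms. We know of no earlier exact algorithm with polylogarithmic cost even for MA(1) noise.

This article resolves both open directions with one algorithm. It computes the GLR from the exact Gaussian likelihood, for multivariate noise with short or long memory, at an expected amortised cost of $\mathcal O(k^5(k+\log n)\log^3 n)$ per observation. For fixed $k\ge5$, this is asymptotically smaller than the number of candidates stored by `md-focus`, even with IID noise. The main idea is to discard candidates temporarily, over nested blocks of time. We prove that the candidates needed during a block of length $B$ fit, on average, into a bounded number of intervals whose length exceeds $B$ by a factor polynomial in $k$ and $\log n$. Such intervals can be updated by fast convolution.

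Several ingredients have precedents. Bounding running time by counting near-maximisers is used for Brownian motion by Grill et al. (2018), and is related to the gap arguments of Beier and Vöcking (2006). Molchan (1999) uses Gaussian changes of measure to study maxima of fractional Brownian motion. Eppstein (1994) shrinks a dynamic problem recursively over blocks of time, with the updates known in advance. Our updates combine the lattice recursion of Morf et al. (1978) with the doubling methods of Ammar and Gragg (1988) and van der Hoeven (2002). Our prediction bounds are related to those of Inoue et al. (2018), but are proved directly.

Section 2 sets out the model and explains why `focus` cannot simply be extended. Section 3 gives the algorithm and the main theorem, and Section 4 discusses limitations. All proofs are in the Supplementary Material.

## 2 Online change-in-mean with stationary noise

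We observe realisations $x_1,x_2,\ldots\in\mathbb R^k$ of
$$X_t=\mu_0+\delta\,\mathbf 1\{t>\tau\}+Z_t ,$$
where $Z$ is a centred stationary Gaussian process with spectral density matrix $f$. Its autocovariances and inverse autocovariances are
$$\Gamma_j=E Z_{t+j}Z_t^\top=\frac1{2\pi}\int_{-\pi}^{\pi}e^{ij\theta}f(\theta)\,d\theta,\qquad \Gamma^\circ_j=\frac1{2\pi}\int_{-\pi}^{\pi}e^{ij\theta}f(\theta)^{-1}d\theta .$$
Let $\Sigma_n$ be the covariance matrix of $Z_{1:n}$. We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the Frobenius norm. Matrix inequalities are in the positive semidefinite order.

**Assumption 1.** *There are $K\ge1$ and memory parameters $0\le d_1,\ldots,d_k\le d_*<1/2$ such that, with $D_x=\operatorname{diag}(x^{d_1},\ldots,x^{d_k})$,*
$$K^{-1}I\le D_{|\theta|}f(\theta)D_{|\theta|}\le KI\ \text{ for almost all }\theta,\qquad \|D_j\Gamma^\circ_jD_j\|\le K/j\ \text{ for }j\ge1 .$$

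This assumption is in force throughout. The symbols $c,C,C_1,C_2$ denote positive constants that depend only on $K$ and $d_*$, and in particular not on $k$.

Given the first condition, the second holds for some $K$ whenever $f$ is twice continuously differentiable on the circle away from $0$, with $\|D_{|\theta|}f^{(l)}(\theta)D_{|\theta|}\|=\mathcal O(|\theta|^{-l})$ for $l=1,2$. To see this, split the integral for $\Gamma_j^\circ$ smoothly at $|\theta|=1/j$ and integrate the outer part by parts twice. The assumption therefore covers:

- vector ARMA models with no autoregressive or moving-average roots on the unit circle;
- these models after coordinate $i$ is fractionally integrated to order $d_i$;
- fractional Gaussian noise with Hurst index in $[1/2,1)$;
- any of the above with independent white measurement noise added.

Suppose first that $\mu_0$ is known, and take it to be $0$. Let $y_t=\sum_{s=1}^tA_{t,s}x_s$ be the standardised error in predicting $x_t$ from $x_{1:t-1}$. The block triangular matrix $A=(A_{t,s})_{s,t\le n}$ satisfies $A^\top A=\Sigma_n^{-1}$. A change at $\tau$ adds $a_{t,\tau}\delta$ to $y_t$, where
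$$a_{t,\tau}=\sum_{s>\tau}A_{t,s}.$$
Twice the log-likelihood ratio, maximised over $\delta$, is
$$LR_{\tau,n}=U_{\tau,n}^\top V_{\tau,n}^{-1}U_{\tau,n},\qquad U_{\tau,n}=\sum_{t=1}^na_{t,\tau}^\top y_t,\qquad V_{\tau,n}=\sum_{t=1}^na_{t,\tau}^\top a_{t,\tau}. \tag{2.1}$$
The GLR statistic is $LR_n=\max_\tau LR_{\tau,n}$, over the admissible candidates $0\le\tau<n$. An alarm is raised at $T=\min\{n:LR_n>\lambda\}$.

### 2.1 Unknown pre-change mean

If $\mu_0$ is unknown, put
$$u_t=a_{t,0},\qquad W_{\tau,n}=\sum_{t=1}^na_{t,\tau}^\top u_t,\qquad \hat\mu_n=V_{0,n}^{-1}U_{0,n}.$$
Standard least squares algebra shows that the statistic is (2.1) with $U$ and $V$ replaced by
$$U^*_{\tau,n}=U_{\tau,n}-W_{\tau,n}\hat\mu_n,\qquad V^*_{\tau,n}=V_{\tau,n}-W_{\tau,n}V_{0,n}^{-1}W_{\tau,n}^\top .$$
The admissible candidates are now $1\le\tau<n$, and $LR_1=0$.

We treat the two cases together, setting $\hat\mu_n=0$ when the mean is known. Define
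$$S_{\tau,n}=\sqrt{LR_{\tau,n}},\qquad m(\tau,n)=\min(\tau,n-\tau),\qquad \ell(\tau,n)=\begin{cases}n-\tau,&\mu_0\text{ known},\\ m(\tau,n),&\mu_0\text{ unknown}.\end{cases}$$
The quantity $\ell$ is the effective length of data that carries information about the change.

**Proposition 1.** *Let $\tau$ be admissible, let $\ell=\ell(\tau,n)$, and let $V$ be $V_{\tau,n}$ or $V^*_{\tau,n}$ according to the case. Then $c\,\ell I\le D_\ell VD_\ell\le C\ell I$.*

### 2.2 Why the past cannot be summarised

For AR($p$) noise, $a_{t,\tau}$ does not depend on $\tau$ once $t-\tau>p$. All old candidates then receive the same update, which allows Fan et al. (2026) to delete most of them for good. Outside the ARMA class, no information about the past can be deleted.

**Proposition 2.** *Let $k=1$, let $\mu_0$ be known, and suppose $f$ is not a rational function of $e^{i\theta}$. Any two distinct sequences $x_{1:n}$ and $x'_{1:n}$ have a common continuation on which their GLR statistics differ at some time $t>n$.*

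The state of an exact deterministic algorithm at time $n$ must therefore determine $x_{1:n}$. If that state is a real vector depending continuously on the data on some open set, invariance of domain shows that it has at least $n$ entries. In particular, $\mathcal O(\log n)$ stored quadratics cannot suffice.

## 3 Temporary pruning in the presence of short or long memory

Fix a horizon $N\ge8$ that is a power of two, and a number $R\ge1$. A *block* is a set of times $(n,n+B]\subseteq(0,N]$, where $B$ is a power of two dividing $n$. The block *passes its check* if
$$\max_{n<t\le n+B}\Big\|\sum_{s=n+1}^t(y_s-u_s\hat\mu_{n+B})\Big\|\le R\sqrt B. \tag{3.1}$$
This check involves only $B$ residuals, yet it controls all distant candidates at once.

**Proposition 3.** *There is a constant $C_1$ with the following property. If $LR_n\le R^2$ and $(n,n+B]$ passes its check, then for every $\tau$ with $m(\tau,n)\ge kB$,*
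$$|S_{\tau,n+B}-S_{\tau,n}|\le C_1R\sqrt{kB/\ell(\tau,n)} .$$

Let $q$ be the smallest power of two that is at least $k^2R^2\log N$. For the block $(n,n+B]$, call $\tau$ *interior* if $m(\tau,n)\ge2qB$. The *range* of an interior candidate is
$$[\,S_{\tau,n}-\epsilon,\ S_{\tau,n}+\epsilon\,],\qquad \epsilon=\epsilon_B(\tau,n)=4C_1R\sqrt{kB/\ell(\tau,n)} .$$
Every other candidate has range $(-\infty,\infty)$. The *cells* of the block are the non-empty sets $[jqB,(j+1)qB)\cap\{0,\ldots,N-1\}$.

The procedure $\mathrm{Visit}(n,B,\mathcal T)$ receives a union of cells $\mathcal T$, together with their coefficients $U,V,W$ at time $n$.

1. Let $\omega$ be the largest lower endpoint of the ranges of the candidates in $\mathcal T$. Keep those cells of $\mathcal T$ that contain some $\tau<n+B$ whose upper endpoint is at least $\omega$. Call their union $\mathcal T'$.
2. If $B=1$, read $x_{n+1}$ and check the block. Update $\mathcal T'$ to time $n+1$. Output the largest $LR_{\tau,n+1}$ over admissible $\tau\in\mathcal T'$, and check that it is at most $R^2$.
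3. If $B>1$, call $\mathrm{Visit}(n,B/2,\mathcal T')$. Then update all of $\mathcal T'$ from time $n$ to time $n+B/2$, and call $\mathrm{Visit}(n+B/2,B/2,\mathcal T')$. Finally, check the block.

The algorithm starts with $\mathrm{Visit}(0,N,\{0,\ldots,N-1\})$. If any check fails, it abandons pruning and computes each remaining statistic from scratch. A candidate discarded inside the first call of step 3 is available again in the second, so the pruning is temporary.

**Proposition 4.** *For every data sequence and every $R\ge1$, the algorithm outputs $LR_n$ and identifies all its maximisers before reading $x_{n+1}$. In each call, $\omega$ equals the largest lower endpoint over all $\tau\in\{0,\ldots,N-1\}$.*

Say that a cell is *competitive* for a block if it contains some $\tau<n+B$ whose upper endpoint is at least the largest lower endpoint over all candidates. By Proposition 4, every cell that is kept is competitive. The next result is the key to the running time.

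**Proposition 5.** *Let $X_{1:N}$ be Gaussian, with arbitrary mean and with covariance at least $K^{-1}\Sigma_N$. For every block, the expected number of competitive cells is at most $C$.*

The proof shows that a very small shift of the data can move the largest lower endpoint into the neighbourhood of any competitive cell. Since that endpoint lies in only one place, few cells can be competitive.

### 3.1 Computational cost

We count arithmetic operations, comparisons and elementary functions of real numbers at unit cost. The model enters the algorithm only through its autocovariances and the constant $C_1$. All preprocessing is included in the count.

**Theorem 1.** *Let $\lambda\ge0$, and run the algorithm with*
$$R=\sqrt\lambda+2\sqrt K\big(\sqrt k+\sqrt{8\log N}\big).$$
*The following statements hold whether the pre-change mean is known or unknown.*

*(a) On every data sequence, the algorithm returns the exact statistic $LR_n$ and the maximum likelihood changepoint online, for all $n\le N$. It stores $\mathcal O(k^2N\log N)$ numbers.*

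*(b) Let $X_t=\mu_0+\delta\mathbf 1\{t>\tau_0\}+Z'_t$, where $Z'=Z$ or, more generally, $Z'_{1:N}$ is centred Gaussian with covariance between $K^{-1}\Sigma_N$ and $K\Sigma_N$. For all $\mu_0$, $\delta$ and $\tau_0\ge0$, the expected number of operations up to and including time $\min(T,N)$ is at most*
$$C\,k^5\,(\lambda+k+\log N)\,N\log^3N .$$

*(c) If $\delta=0$ in (b), the same bound holds for computing all of $LR_1,\ldots,LR_N$ without stopping, and one may take $\lambda=0$.*

For open-ended monitoring, double $N$ whenever it is reached and rerun the algorithm on the stored data. This multiplies the bound by a constant.

### 3.2 Estimated parameters and the detection threshold

When the model is correct and there is no change, each $LR_{\tau,n}$ is $\chi^2_k$. By Gaussian concentration and a union bound, the threshold
$$\lambda=\Big(\sqrt k+\sqrt{2\log(N^2/\alpha)}\Big)^2$$
has false positive probability at most $\alpha$. For fixed $\alpha$, this or any smaller threshold gives an expected cost per observation of $\mathcal O(k^5(k+\log N)\log^3N)$. Part (c) gives the same cost for each replicate of a Monte Carlo calibration.

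In practice $f$ is estimated from training data. Part (a) holds for any fitted model satisfying Assumption 1. Part (b) shows that the cost bound also survives a fixed misspecification, provided the true covariance is within a constant factor of the fitted one.

## 4 Discussion

The exact GLR test for a change in mean can be run in near-linear expected time for multivariate noise with short or long memory. The power of $\log n$ in the cost does not grow with the dimension.

The result has several limitations. The cost is amortised, so occasional updates are expensive. The cost bound uses Gaussian noise, although exactness does not. Storage is nearly linear, which Proposition 2 shows to be unavoidable in general, but which is wasteful for a finite autoregression. We have not optimised the constants, studied rounding error or run experiments, and we would expect `focus` and `AR(p)-focus` to remain preferable for the univariate models they cover. Negative memory parameters and spectral poles at seasonal frequencies lie outside Assumption 1.

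---

# SUPPLEMENTARY MATERIAL

## A Preliminaries and proof of Proposition 1

Throughout, $\xi$ denotes an arbitrary unit vector in $\mathbb R^k$. We repeatedly use
$$\|D_x^{-1}D_y\|\le\max(1,y/x)^{1/2}. \tag{A.1}$$
Let $\mathcal H$ be the closed span in $L^2$ of the coordinates of $Z$, and let $\mathcal H_J$ be the closed span of those with times in $J$.

For vectors $w_t$ supported on an interval of length $L$,
$$\operatorname{Var}\Big(\sum_tw_t^\top Z_t\Big)\le C\sum_t\|D_Lw_t\|^2. \tag{A.2}$$
By Assumption 1, it suffices to bound $\int|\theta|^{-2d}|\hat w(\theta)|^2d\theta$ for a scalar sequence $w$. On $|\theta|\le1/L$, use $|\hat w|^2\le L\sum w_t^2$. Elsewhere, use $|\theta|^{-2d}\le L^{2d}$ and Parseval's identity.

Since $f\ge cI$, we can apply the bounded filter $f^{-1}$ to $Z$. The resulting process $Z^\circ$ has spectral density $f^{-1}$ and autocovariances $\Gamma^\circ_j$, and satisfies $EZ^\circ_sZ_t^\top=\mathbf 1\{s=t\}I$.

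For $Y\in\mathcal H$, call $E[YZ_t^\circ]$ the *coefficient of $Y$ at $t$*. The coefficients determine $Y$. Indeed, because $f\ge cI$, the function representing $Y$ in the spectral domain is square integrable, and these are its Fourier coefficients.

From $\int|\theta|^{2d}\min(L,\pi/|\theta|)^2d\theta\le CL^{1-2d}$ we also obtain
$$\operatorname{Var}\Big(\sum_{s=\tau+1}^{\tau+L}\xi^\top D_LZ^\circ_s\Big)\le CL. \tag{A.3}$$

*Proof of Proposition 1.* For $g\in\mathbb R^{kn}$,
$$g^\top\Sigma_n^{-1}g=\sup_{w\neq0}\frac{(w^\top g)^2}{\operatorname{Var}(w^\top Z_{1:n})}\le\operatorname{Var}(g^\top Z^\circ_{1:n}),$$
since $w^\top g=\operatorname{Cov}(w^\top Z_{1:n},g^\top Z^\circ_{1:n})$. Put $\delta=D_\ell\xi$ and $g_t=\delta\mathbf 1\{t>\tau\}-\mu$. Then $\delta^\top V\delta$ is the left side at $\mu=0$ in the known case, and its minimum over $\mu$ in the unknown case.

For the upper bound, take $\mu=0$ if $\ell=n-\tau$ and $\mu=\delta$ otherwise, and apply (A.3).

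For the lower bound, take $w_t=D_\ell^{-1}\xi$ on $(\tau,\tau+\ell]$. In the unknown case, also take $w_t=-D_\ell^{-1}\xi$ on $(\tau-\ell,\tau]$. Set $w_t=0$ elsewhere. Then $w^\top g=\ell$ for every permitted $\mu$, and the variance is at most $C\ell$ by (A.2). ∎

## B Proof of Proposition 2

Let $\Delta=x-x'$, extended by zero after time $n$. On any common continuation, $y_t-y'_t=(A\Delta)_t$.

Suppose this vanishes for all $t>n$. Since $A^\top$ is upper triangular, we then have $\Sigma_t^{-1}\Delta_{1:t}=(z,0,\ldots,0)$ for all $t>n$, where $z=\Sigma_n^{-1}\Delta_{1:n}\ne0$. Multiplying by $\Sigma_t$ gives
$$\sum_{s=1}^n\Gamma_{t-s}z_s=0\qquad(t>n).$$
Thus $G(\zeta)=\sum_{j\ge0}\Gamma_j\zeta^j$ is rational. So is $f$, which is the boundary value of $2\operatorname{Re}G-\Gamma_0$. This is a contradiction.

Hence $y_t-y'_t\ne0$ for some $t>n$. Fix the continuation before $t$ and let $x_t\to\infty$. We have $LR_{t-1,t}=y_t^2$. For $\tau<t-1$, the statistic $LR_{\tau,t}$ is a quadratic in $y_t$ with leading coefficient $a_{t,\tau}^2/V_{\tau,t}<1$. For large $x_t$, the two GLR statistics therefore equal $y_t^2$ and $y_t'^2$. They differ, because $y_t$ and $y'_t$ are distinct and eventually have the same sign. ∎

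## C Proof of Proposition 3

### C.1 The lattice recursion

In Sections C.1 and C.2, we regard $y_t$ as a function of $Z_{1:t}$. Let $\bar y_t=\sum_{s=1}^t\bar A_{t,s}Z_s$ be the standardised error in predicting $Z_1$ from $Z_{2:t}$. Both errors are defined up to a rotation, which does not affect the statistic. We fix the rotations as follows.

Let $F_0$ be the lower Cholesky factor of $\Gamma_0$, and put $y_1=\bar y_1=F_0^{-1}Z_1$. For $t\ge1$, let $y_t^+=\sum_sA_{t,s}Z_{s+1}$ and $\alpha_t=Ey_t^+\bar y_t^\top$. Let $F_t$ and $\bar F_t$ be the lower Cholesky factors of $I-\alpha_t\alpha_t^\top$ and $I-\alpha_t^\top\alpha_t$. Both $y_t^+$ and $\bar y_t$ are orthogonal to $Z_{2:t}$, so regressing each on the other gives
$$\binom{y_{t+1}}{\bar y_{t+1}}=\Theta_t\binom{y_t^+}{\bar y_t},\qquad \Theta_t=\begin{pmatrix}F_t^{-1}&0\\0&\bar F_t^{-1}\end{pmatrix}\begin{pmatrix}I&-\alpha_t\\-\alpha_t^\top&I\end{pmatrix}.$$

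Set $A_{t,s}=\bar A_{t,s}=0$ for $s\notin[1,t]$, and define $b_{t,\tau}=\sum_{s>\tau}\bar A_{t,s}$. Summing coefficients shows that, for all $\tau\in\mathbb Z$,
$$\binom{a_{t+1,\tau}}{b_{t+1,\tau}}=\Theta_t\binom{a_{t,\tau-1}}{b_{t,\tau}}. \tag{C.1}$$
This extends to $t=0$ if we put $\Theta_0=I$, $a_{0,\tau}=F_0^{-1}\mathbf 1\{\tau<0\}$ and $b_{0,\tau}=F_0^{-1}\mathbf 1\{\tau\le0\}$.

For $t\ge1$, write $\Theta'_t=F_t^{-1}(I-F_t,\ -\alpha_t)$ for the first $k$ rows of $\Theta_t-I$.

### C.2 Bounds for finite prediction

**Lemma 1.**

*(i) For $n\ge1$, $\sum_{t\ge n}\|\Theta'_t\|^2\le Ck/n$.*

*(ii) Each of the norms $\|a_{t,\tau}D_{t-\tau}\|$ for $0\le\tau<t$, $\|b_{t,\tau}D_\tau\|$ for $1\le\tau\le t$, and $\|b_{t,0}D_t\|$ is at most $C\sqrt k$.*

*(iii) For $1\le\tau<n$, $\sum_{t>n}\|A_{t,\tau+1}D_{n-\tau}\xi\|^2\le Ck/m(\tau,n)$.*

*Proof.* Let $\varepsilon_t$ and $\bar\varepsilon_t$ be the standardised errors in predicting $Z_t$ from its infinite past and from its infinite future. Since $\log\det f$ is integrable, $Z$ is purely non-deterministic and of full rank in both time directions (Wiener and Masani, 1957). The coordinates of either sequence therefore form an orthonormal basis of $\mathcal H$. Put
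$$\pi_j=E\varepsilon_tZ_{t-j}^{\circ\top},\qquad\bar\pi_j=E\bar\varepsilon_tZ_{t+j}^{\circ\top}.$$
Both vanish for $j<0$.

*Tails of the infinite predictors.* The variable $Y=\xi^\top D_LZ^\circ_s$ has coefficient $\Gamma^\circ_jD_L\xi$ at $s+j$. For $M\ge L$, Assumption 1 and (A.2) show that the terms with $M\le|j|<2M$ contribute a variable of $L^2$ norm at most $CM^{-1/2}$. Summing over $M=L,2L,4L,\ldots$ shows that $Y$ is within $CL^{-1/2}$ of $\mathcal H_{(s-L,s+L)}$. The $\varepsilon_{s+j}$ with $j\ge L$ are orthogonal to this space, so Bessel's inequality gives
$$\sum_{j\ge L}\|\pi_jD_L\xi\|^2\le C/L,\qquad\text{and hence}\qquad\sum_{j\ge L}\|\pi_jD_L\|_F^2\le Ck/L. \tag{C.2}$$
The same bounds hold for $\bar\pi_j$.

*Comparing finite and infinite prediction.* By (A.2) and (C.2),
$$E\Big\|\sum_{M\le j<2M}\pi_jZ_{t-j}\Big\|^2\le Ck/M .$$
Summing norms over $M=t,2t,\ldots$ shows that the mean squared distance from $\varepsilon_t$ to $\mathcal H_{[1,t]}$ is at most $Ck/t$. Let $Q_t=Ey_t\varepsilon_t^\top$, so that $\|Q_t\|\le1$. The projection of $\varepsilon_t$ on $\mathcal H_{[1,t]}$ is $Q_t^\top y_t$, and therefore
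$$E\|y_t-Q_t\varepsilon_t\|^2=k-\|Q_t\|_F^2=E\|\varepsilon_t-Q_t^\top y_t\|^2\le Ck/t. \tag{C.3}$$

*Part (i).* The lattice recursion gives $Q_{t+1}=F_t^{-1}Q_t$, where $\|F_t\|\le1$. The singular values of $Q_1$ are at least $c$, because $\Gamma_0\le CI$ and $f\ge cI$ bounds the innovation covariance from below. It follows that $\|Q_t^{-1}\|\le C$ and $\|F_t^{-1}\|\le C$ for all $t\geq1$.

Put $\kappa_t=-\log\det(F_tF_t^\top)$. Taking determinants in the recursion for $Q_t$, and using (C.3),
$$\sum_{t\ge n}\kappa_t\le-\log\det(Q_nQ_n^\top)\le C(k-\|Q_n\|_F^2)\le Ck/n .$$
Moreover $\|\alpha_t\|_F^2\le\kappa_t$, and $\|I-F_t\|_F^2\le2\sum_i(1-(F_t)_{ii})\le\kappa_t$. Thus $\|\Theta_t'\|^2\le C\kappa_t$, which proves (i).

*Part (ii).* Let $v_L=\sum_{j<L}\pi_j$. For $1\le j\le2L$, we have $v_j=E\big[\varepsilon_j\sum_{s=1}^{2L}Z_s^{\circ\top}\big]$. Bessel's inequality and (A.3) give
$$\sum_{j=1}^{2L}\|v_jD_L\xi\|^2\le CL .$$
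Hence $\|v_jD_L\xi\|\le C$ for some $j\in(L,2L]$. By (C.2) and Cauchy–Schwarz, $\|(v_j-v_L)D_L\xi\|\le C$ as well. So $\|v_LD_L\|\le C$.

Now take $L=t-\tau\le t$. Then
$$a_{t,\tau}D_L\xi=Q_tv_LD_L\xi+E\Big[(y_t-Q_t\varepsilon_t)\sum_{s=\tau+1}^t\xi^\top D_LZ_s^\circ\Big].$$
The last term has norm at most $C\sqrt{kL/t}$, by (C.3) and (A.3). This proves the bound for $a$.

The time-reversed process also satisfies Assumption 1. Applying the bound just proved to it gives $\|\sum_{s\le L}\bar A_{t,s}D_L\|\le C\sqrt k$ for $1\le L\le t$. The bounds for $b$ follow from the cases $L=t$ and $L=\tau$, with (A.1).

*Part (iii).* Put $s=\tau+1$, $L=n-\tau$ and $Y=\xi^\top D_LZ_s^\circ$. In the backward basis,
$$Y=\sum_{l\ge0}g_l^\top\bar\varepsilon_{s-l},\qquad g_l=\bar\pi_lD_L\xi .$$
Its projection on $\mathcal H_{[1,\infty)}$ is $Y'=Y-\sum_{l\ge s}g_l^\top\bar\varepsilon_{s-l}$. The coefficients of $Y'$ vanish at times $t\le0$. Its coefficient at $s+j$ is
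$$\Gamma_j^\circ D_L\xi-\sum_{l\ge s}\bar\pi_{j+l}^\top g_l .$$
By (C.2) and (A.1),
$$\sum_{M\le j<2M}\|D_M\bar\pi_{j+l}^\top g_l\|^2\le\frac{Ck\|g_l\|^2}{M+l},\qquad\sum_{M'\le l<2M'}\|g_l\|\le C\max(1,L/M')^{1/2}.$$
The times after $n$ correspond to $j\ge L$. Remove these terms from $Y'$, applying (A.2) on each range $M\le j<2M$. This shows that the distance from $Y'$ to $\mathcal H_{[1,n]}$ is at most
$$\frac C{\sqrt L}+C\sqrt k\sum_{M=L,2L,\ldots}\ \sum_{M'=s,2s,\ldots}\frac{\max(1,L/M')^{1/2}}{(M+M')^{1/2}} .$$
The terms with $M'\le L$ sum to at most $Cs^{-1/2}$. Each other term is at most $(MM')^{-1/4}$, and these sum to at most $CL^{-1/2}$. The distance is therefore at most $C\sqrt{k/m(\tau,n)}$.

For $t>n$, the coordinates of the $y_t$ are orthonormal, lie in $\mathcal H_{[1,\infty)}$, and are orthogonal to $\mathcal H_{[1,n]}$. Since $A_{t,s}D_L\xi=Ey_tY=Ey_tY'$, Bessel's inequality proves (iii). ∎

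### C.3 The change in the statistic over a block

Let $J=(n,n+B]$, $L=n-\tau$, $m=m(\tau,n)\ge kB$ and $\ell=\ell(\tau,n)$. For a sequence of vectors, define
$$|g|_J=\max_{t\in J}\|g_t\|+\sum_{t=n+1}^{n+B-1}\|g_{t+1}-g_t\| .$$
By (C.1),
$$a_{t+1,\tau}-a_{t,\tau}=A_{t+1,\tau+1}+\Theta'_t\binom{a_{t,\tau}}{b_{t,\tau+1}},\qquad u_{t+1}-u_t=\Theta'_t\binom{u_t}{b_{t,0}} .$$
Lemma 1 and Cauchy–Schwarz give
$$\sum_{t\in J}\|A_{t,\tau+1}D_L\xi\|\le C\sqrt{kB/m},\qquad\sum_{t\in J}\|\Theta_t'\|\le C\sqrt{kB/n}.$$
For $t\in J$, Lemma 1 and (A.1) also give $\|a_{t,\tau}D_L\|\le C\sqrt k$ and $\|b_{t,\tau+1}D_L\|\le C\sqrt{kn/\tau}$. Likewise, $\|u_tD_n\|$ and $\|b_{t,0}D_n\|$ are at most $C\sqrt k$. Since $kB\le m\le\tau$, we conclude that
$$|a_{\cdot,\tau}D_L\xi|_J\le C\sqrt k,\qquad|u_\cdot D_n\xi|_J\le C\sqrt k. \tag{C.4}$$

Put $\tilde a_t=a_{t,\tau}-u_t\beta$, where $\beta=0$ in the known case and $\beta=V_{0,n}^{-1}W_{\tau,n}^\top$ in the unknown case. We have $\beta^\top V_{0,n}\beta\le V_{\tau,n}$. The known-mean case of Proposition 1 then gives $\|D_n^{-1}\beta D_L\|^2\le CL/n\le C$. Since $\ell\le L$, (C.4) yields
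$$|\tilde a_\cdot D_\ell\xi|_J\le C\sqrt k. \tag{C.5}$$

Let $(U,V)$ and $(U',V')$ be the quantities defining the statistic at times $n$ and $n+B$, starred in the unknown case. We claim that
$$U'-U=\sum_{t\in J}\tilde a_t^\top(y_t-u_t\hat\mu_{n+B}),\qquad V\le V'\le V+\sum_{t\in J}\tilde a_t^\top\tilde a_t .$$
This is immediate in the known case. In the unknown case, the residuals at time $n+B$ are orthogonal to $u$, so $U'=\sum_{t\le n+B}\tilde a_t^\top(y_t-u_t\hat\mu_{n+B})$. The terms with $t\le n$ sum to $U$, because $\sum_{t\le n}\tilde a_t^\top u_t=0$. The inequalities hold because $\delta^\top V\delta=\min_\mu\sum_{t\le n}\|a_{t,\tau}\delta-u_t\mu\|^2$, with minimiser $\mu=\beta\delta$, and $\delta^\top V'\delta$ is the corresponding minimum over $t\le n+B$.

Summation by parts, with (3.1) and (C.5), gives $\|D_\ell(U'-U)\|\le CR\sqrt{kB}$. Proposition 1 and (C.5) now imply
$$\|V'^{-1/2}(U'-U)\|\le CR\sqrt{kB/\ell},\qquad V'\le(1+\eta)V\quad\text{with }\eta=CkB/\ell .$$
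Thus $\|V'^{-1/2}U\|$ lies between $(1-\sqrt\eta)S_{\tau,n}$ and $S_{\tau,n}$. Since $S_{\tau,n}\le R$, the triangle inequality completes the proof. ∎

## D Proof of Proposition 4

We argue by induction along the run, up to the first failed check. After a failure, the statistic is computed from scratch and there is nothing to prove. When a call with start time $n$ begins, every block ending by time $n$ has passed its check. By induction, the statistics up to time $n$ are exact and at most $R^2$.

First, the range of any candidate in a call is contained in its range in the parent call $(n,B)$. This is trivial unless the candidate is interior for the parent, in which case it is interior for both children. Let $\epsilon$ be its half-width in the parent. In the first child, the centre is unchanged and the half-width is $\epsilon/\sqrt2$. In the second child, the centre has moved by at most $\epsilon/(4\sqrt2)$, by Proposition 3. The half-width there is at most $\epsilon/\sqrt2$, because $\ell(\tau,n)$ is non-decreasing in $n$. Since $5/(4\sqrt2)<1$, the ranges are nested. When $B=1$ and the block passes its check, Proposition 3 also places $S_{\tau,n+1}$ in the range of $\tau$.

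Now consider a candidate $\tau$ that was discarded in a call $(n_0,B_0)$, which is either the current call or one of its ancestors. There are two possibilities.

- If $\tau\ge n_0+B_0$, then $\tau$ is neither interior nor admissible at any time during that call.
- Otherwise, its range lay strictly below the range of another candidate, and both were interior. By nesting, the same is true in the current call.

So deleting $\tau$ does not change the largest lower endpoint. When $B=1$, it also follows that $\tau$ is not a maximiser at time $n+1$. ∎

## E Proof of Proposition 5

Fix the block $(n,n+B]$ and put $r=qB$. At most six cells contain a non-interior candidate $\tau<n+B$. It remains to consider the cells $\mathcal I$ that consist entirely of interior candidates.

For such a cell, let $\mathcal I^+$ be its union with its two neighbours. Define two sets of data sequences $x_{1:n}$:

- $\mathcal A_{\mathcal I}$ consists of those for which $\mathcal I$ is competitive;
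- $\mathcal B_{\mathcal I}$ consists of those for which the leftmost candidate with the largest lower endpoint lies in $\mathcal I^+$.

Each sequence belongs to at most three of the sets $\mathcal B_{\mathcal I}$.

*A local shift of the data.* Let
$$h(\tau)=\max\{0,\,1-\operatorname{dist}(\tau,\mathcal I)/r\}.$$
This function equals $1$ on $\mathcal I$, vanishes outside $\mathcal I^+$, and has $h(0)=h(n)=0$. Put $\ell_0=\min_{\tau\in\mathcal I}\ell(\tau,n)\ge2r$ and $H=C_2R\sqrt{kB}$, with $C_2$ chosen below. For a sign vector $\sigma\in\{-1,1\}^k$, define
$$w^\sigma_t=\{h(t-1)-h(t)\}\,HD_{\ell_0}^{-1}\sigma,\qquad 1\le t\le n .$$
We have $U_{\tau,n}=\sum_{t>\tau}(\Sigma_n^{-1}x)_t$. Replacing $x$ by $x+\Sigma_nw^\sigma$ therefore adds exactly $h(\tau)HD_{\ell_0}^{-1}\sigma$ to $U_{\tau,n}$. It leaves $\hat\mu_n$ unchanged, so it adds the same vector to $U^*_{\tau,n}$. In particular, no range outside $\mathcal I^+$ changes.

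The vector $w^\sigma$ has $2r$ non-zero terms, all within an interval of length $3r$. By (A.1) and (A.2),
$$(w^\sigma)^\top\Sigma_nw^\sigma\le CH^2k/r\le CC_2^2/\log N. \tag{E.1}$$

*The effect on a competitive cell.* Suppose $x\in\mathcal A_{\mathcal I}$, and take $\tau\in\mathcal I$ whose upper endpoint is at least every lower endpoint. Let $U,V,\ell$ be the quantities for this candidate, and write $V^{-1/2}U=S_{\tau,n}e$ with $\|e\|=1$. The shift increases $S_{\tau,n}$ by at least $Hg^\top\sigma$, where $g=D_{\ell_0}^{-1}V^{-1/2}e$. Since $\ell_0\le\ell$, Proposition 1 gives
$$\|g\|\ge\|D_{\ell_0}VD_{\ell_0}\|^{-1/2}\ge c/\sqrt\ell .$$
For uniformly random $\sigma$, the variable $g^\top\sigma$ is symmetric, with variance $\|g\|^2$ and fourth moment at most $3\|g\|^4$. By the Paley–Zygmund inequality, $g^\top\sigma\ge\|g\|/2$ for at least a fraction $3/32$ of the sign vectors.

Choose $C_2$ large enough that the increase exceeds $2\epsilon_B(\tau,n)$ for these sign vectors. After the shift, the lower endpoint of $\tau$ then exceeds every lower endpoint outside $\mathcal I^+$. Hence
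$$\mathbf 1\{x\in\mathcal A_{\mathcal I}\}\le\frac{32}3\,2^{-k}\sum_\sigma\mathbf 1\{x+\Sigma_nw^\sigma\in\mathcal B_{\mathcal I}\}. \tag{E.2}$$

*Change of measure.* Let $\Sigma'\ge K^{-1}\Sigma_n$ be the covariance of $X=X_{1:n}$. Let $\Lambda$ be the density of the law of $X+\Sigma_nw^\sigma$ with respect to the law of $X$. Whatever the mean of $X$,
$$E\Lambda^p=e^{p(p-1)\gamma/2},\qquad\gamma=(\Sigma_nw^\sigma)^\top\Sigma'^{-1}(\Sigma_nw^\sigma)\le C/\log N,$$
where the last bound follows from (E.1). Hölder's inequality with $p=\log N>2$ gives
$$P(X+\Sigma_nw^\sigma\in\mathcal B_{\mathcal I})\le C\,P(X\in\mathcal B_{\mathcal I})^{1-1/p}.$$
There are at most $N$ cells. By (E.2) and a second application of Hölder's inequality,
$$\sum_{\mathcal I}P(X\in\mathcal A_{\mathcal I})\le CN^{1/p}\Big(\sum_{\mathcal I}P(X\in\mathcal B_{\mathcal I})\Big)^{1-1/p}\le3eC .\qquad∎$$

## F Coefficient updates

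Represent the sequence $\binom{a_{t,\tau}}{b_{t,\tau}}$, indexed by $\tau$, by its formal generating series in $z$. One step of (C.1) multiplies this series by $\Theta_t\operatorname{diag}(zI,I)$. Passing from time $n$ to time $t$ therefore multiplies it by a matrix polynomial $P_{n,t}(z)$ of degree at most $t-n$. Two such polynomials of degree at most $B\le N$ can be multiplied in $\mathcal O(k^3B\log N)$ operations by the fast Fourier transform. Recursive halving computes $P_{n,n+B}$, and the polynomials for all the halves used, in $\mathcal O(k^3B\log^2N)$ operations.

**Lemma 2.** *Let $J=(n,n+B]$ be any interval of times in $(0,N]$, and let $\mathcal I$ be an interval of $r=\mathcal O(N)$ integers. Suppose $a_{n,\tau}$ and $b_{n,\tau}$ are known on $\mathcal I$ and on the $B$ integers to its left. Given the $\Theta_t$, and vectors or $k\times k$ matrices $g$, each of the following can be computed in $\mathcal O(k^3(r+B\log N)\log N)$ operations:*

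*(i) $a_{n+B,\tau}$ and $b_{n+B,\tau}$ for all $\tau\in\mathcal I$;*

*(ii) $\sum_{t\in J}a_{t,\tau}^\top g_t$ for all $\tau\in\mathcal I$;*

*(iii) $\sum_{\tau\in\mathcal I}a_{t,\tau}g_\tau$ for all $t\in J$;*

*(iv) $V_{\tau,n+B}$ for all $\tau\in\mathcal I$, if $\min\mathcal I\ge0$ and the $V_{\tau,n}$ are known.*

*Proof.* Part (i) is a single convolution with $P_{n,n+B}$.

For (ii), form the polynomial $G_J=\sum_{t\in J}g_t^\top(I,\,0)P_{n,t}$. If $J$ is split at $n'$ into halves $J_1$ and $J_2$, then $G_J=G_{J_1}+G_{J_2}P_{n,n'}$. So $G_J$ costs $\mathcal O(k^3B\log^2N)$ operations. One convolution with the values at time $n$ then gives the transposes of the required sums.

For (iii), define
$$e_t(j)=\sum_{\tau\in\mathcal I}\binom{a_{t,\tau+j}}{b_{t,\tau+j}}g_\tau .$$
This array satisfies (C.1) in $(t,j)$, and we need the upper half of $e_t(0)$ for each $t\in J$. One convolution gives $e_n(j)$ for $-B\le j\le0$. The outputs for $J_1$ need only $e_n(j)$ for $-|J_1|\le j\le0$. Those for $J_2$ need only $e_{n'}(j)$ for $-|J_2|\le j\le0$, which one convolution with $P_{n,n'}$ provides. Recursing costs $\mathcal O(k^3B\log^2N)$ operations.

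For (iv), direct multiplication shows that $\Theta_t^\top\operatorname{diag}(I,-I)\Theta_t=\operatorname{diag}(I,-I)$. By (C.1),
$$a_{t+1,\tau}^\top a_{t+1,\tau}-b_{t+1,\tau}^\top b_{t+1,\tau}=a_{t,\tau-1}^\top a_{t,\tau-1}-b_{t,\tau}^\top b_{t,\tau}.$$
Summing from time $0$ gives, for $\tau\ge1$,
$$V_{\tau,t}=V_{\tau-1,t}+b_{t,\tau}^\top b_{t,\tau}-a_{t,\tau-1}^\top a_{t,\tau-1}. \tag{F.1}$$
At the leftmost $\tau\in\mathcal I$, use (iii) to obtain $a_{t,\tau}$ for all $t\in J$, and hence $V_{\tau,n+B}$. The other values follow from (i) and (F.1). ∎

We now give the remaining details of the implementation.

*Updating cells.* In a call $(n,B)$, each cell carries $U,V,W$. It also carries $a$ and $b$ on the cell and on a left margin of width $B$. These values are explicit at time $0$. Lemma 2 advances them by $B/2$ steps and leaves a margin of width $B/2$, which is what the second child needs. Part (ii) is used with $g_t=y_t$ for $U$ and with $g_t=u_t$ for $W$. When $B=1$, the cell is advanced by one step. Separately, we maintain $u_t$, $b_{t,0}$, $U_{0,t}$ and $V_{0,t}$ at cost $\mathcal O(k^3)$ per step, using (C.1) and $a_{t,-1}=u_t$.

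*Whitening online.* With $x_0=0$,
$$y_t=\sum_{\tau=0}^{t-1}a_{t,\tau}(x_{\tau+1}-x_\tau).$$
Between the two children of a call $(n,B)$, use Lemma 2(iii) to add the terms with $n\le\tau<n+B/2$ to a running total for each $t\in(n+B/2,n+B]$. The observations involved have already been read. The candidates involved are not interior, so they have been kept. Each pair with $\tau+1<t$ is handled in exactly one call. The remaining term, $\tau+1=t$, is added when $x_t$ is read.

*Preprocessing.* The arrays $\phi_t(j)=Ey_tZ_j^\top$ and $\bar\phi_t(j)=E\bar y_tZ_j^\top$ also satisfy (C.1), starting from $\phi_1(j)=\bar\phi_1(j)=F_0^{-1}\Gamma_{1-j}$. Orthogonality of $y_{t+1}$ to $Z_1$ gives $\alpha_t=\phi_t(0)\bar\phi_t(1)^{-1}$. Thus $\Theta_n,\ldots,\Theta_{n+B-1}$ are determined by the arrays at time $n$ on $1-B\le j\le1$. Compute the first half of these matrices recursively, advance the arrays by one convolution, and then compute the second half. This yields all the $\Theta_t$ with $t<N$ in $\mathcal O(k^3N\log^2N)$ operations.

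*Computing from scratch.* Apply Lemma 2 with $J=(0,t]$ and $\mathcal I=[0,t)$. It gives $y_{1:t}$, and then every $LR_{\tau,t}$, in $\mathcal O(k^3N\log^2N)$ operations.

## G Proof of Theorem 1

Exactness is Proposition 4. At most $1+\log_2N$ calls are active at once, and each holds $\mathcal O(k^2N)$ numbers. The polynomials of Appendix F occupy $\mathcal O(k^2N\log N)$ numbers. This proves (a).

*Cost before a failed check.* Charge each pruning step to the parent call. A call of length $B$ always keeps at least one cell, and $q\ge\log N$. By Appendix F, the cost of the call is therefore $\mathcal O(k^3qB\log N)$ times the number of cells it keeps. This includes its whitening and its check.

By Propositions 4 and 5, the expected number of cells kept is at most $C$, counting zero if the call is never reached. There are $N/B$ blocks of each length $B$. The expected total cost is thus at most
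$$Ck^3qN\log^2N\le Ck^5R^2N\log^3N. \tag{G.1}$$

*Cost of failed checks.* Put $z=\sqrt K(\sqrt k+\sqrt{8\log N})$, so that $R=\sqrt\lambda+2z$. A centred $k$-dimensional Gaussian vector with covariance at most $KI$ has norm greater than $z$ with probability at most $N^{-4}$.

The whitened data have covariance at most $KI$. So does the residual vector $(y_s-u_s\hat\mu_n)_{s\le n}$, which is an orthogonal projection of them. The tail bound therefore applies, after centring, to each of the following:

- the at most $N^2$ partial sums in (3.1), each divided by $\sqrt B$;
- the at most $N^2$ vectors $V^{-1/2}U$ whose norms are the $S_{\tau,n}$.

Let $\mathcal E$ be the event that all these centred vectors have norm at most $z$. Then $P(\mathcal E^c)\le2N^{-2}$.

Let $\nu_n$ be the norm of the mean of the residual vector at time $n$. If $\tau_0$ is not admissible at time $n$, then $\nu_n=0$. Otherwise $\nu_n^2=\delta^\top V\delta$, where $V$ is the information matrix for $(\tau_0,n)$. In that case $\nu_n$ is also the norm of the mean of the corresponding $V^{-1/2}U$, so $\nu_n\le S_{\tau_0,n}+z$ on $\mathcal E$. In both cases, on $\mathcal E$,
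$$\nu_n\le\sqrt\lambda+z\qquad(n<T).$$
By Cauchy–Schwarz, every partial sum in the check of a block ending at a time $n<T$ then has norm at most $\sqrt B(\nu_n+z)\le R\sqrt B$. Also $LR_n\le\lambda\le R^2$ for $n<T$.

So on $\mathcal E$ no check fails before time $T$, and at most one statistic is computed from scratch. Outside $\mathcal E$, at most $N$ statistics are computed from scratch. The expected cost of these computations is $\mathcal O(k^3N\log^2N)$, and preprocessing costs the same. Adding (G.1) and using $R^2\le C(\lambda+k+\log N)$ proves (b).

If $\delta=0$, then $\nu_n=0$ for all $n$, and on $\mathcal E$ every $S_{\tau,n}$ is at most $z$. On $\mathcal E$, no check then fails at any time up to $N$, and (c) follows in the same way. ∎
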